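\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\title{The optimal length of Steiner symmetrization processes for compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Klartag and Milman proved that $3n$ Steiner symmetrizations bring any convex body in $\R^n$ within a constant factor of a ball. We solve the same problem for arbitrary compact sets. If the ratio between the outer radius and the volume radius is at most $R$, the number of symmetrizations needed is of order $n(1+\log\log R/\log n)$. The upper and lower bounds agree up to absolute constants.
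\end{abstract}

\section{Introduction}

Many sharp inequalities in geometry and analysis are proved by moving a set towards a ball through a \textit{symmetrization process}, that is, a sequence of symmetrizations. The qualitative theory of these processes is well developed. Coupier and Davydov \cite{CD} introduced \textit{universal} sequences of hyperplanes, every tail of which drives every convex body to a ball, and Bianchi, Gardner and Gronchi \cite{BGG} showed that such sequences also work for compact sets. Ulivelli \cite{U1} proved that convergence, and convergence in shape in the sense of \cite{BBGV}, are shared by a whole family of symmetrizations. He recently showed that the Steiner symmetrals of a convex body always converge in shape \cite{U2}.

Here we ask how long a process has to be. The first estimate, exponential in the dimension, is due to Hadwiger \cite{H}. Bourgain, Lindenstrauss and Milman \cite{BLM} showed that $Cn\log n$ steps make a convex body comparable to a ball, and the correct order was found in \cite{KM}. We write $\lambda_n$ for volume, $B^n$ for the unit ball and $\kappa_n=\lambda_n(B^n)$.

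\begin{theorem}[Klartag and Milman]\label{KM}
There are absolute constants $c,C>0$ such that every convex body in $\R^n$ of volume $\kappa_n$ can be transformed by $3n$ Steiner symmetrizations into a body $K'$ with $cB^n\subseteq K'\subseteq CB^n$.
\end{theorem}

Klartag \cite{K} then reached the ball within $\varepsilon$ in $Cn^4\log^2(1/\varepsilon)$ steps, again uniformly over all convex bodies; for lower bounds see Bianchi and Gronchi \cite{BG}. Burchard and Fortier \cite{BF} list as open whether Klartag's estimates can be generalized to non-convex sets, and the same gap is pointed out by Florentin and Segal \cite{FS}. To our knowledge the estimates available for compact sets, such as the power laws in \cite{BF}, require a number of steps that is polynomial in the diameter.

\begin{definition}
Let $N(n,R,\rho)$ be the least $N$ with the following property: every compact set $K\subseteq RB^n$ of volume $\kappa_n$ can be transformed by at most $N$ Steiner symmetrizations into a set $K'$ with $\rho^{-1}B^n\subseteq K'\subseteq\rho B^n$.
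\end{definition}

Our main result determines the order of this number in $n$ and $R$ simultaneously.

\begin{theorem}\label{main}
There are absolute constants $c,C,\rho_0>0$ such that, for all $\rho\ge\rho_0$, $n\ge2$ and $R\ge R_0(\rho)$,
\[
c\,n\Big(1+\frac{\log\log R}{\log n}\Big)\le N(n,R,\rho)\le C\,n\Big(1+\frac{\log\log R}{\log n}\Big).
\]
The upper bound holds for every $R\ge3$.
\end{theorem}

Thus a linear number of symmetrizations rounds every compact set with, say, $R\le\exp(n^{100})$, without any convexity or regularity. On the other hand no bound independent of $R$ exists, even in the plane. The estimates of \cite{KM} and \cite{K} are therefore false for compact sets as they stand.

The optimal dependence on $R$ is attained by a single sequence, chosen in advance. Below, $d_{\mathcal H}$ is the Hausdorff distance.

\begin{theorem}\label{univ}
For every $n\ge2$ there is a universal sequence of hyperplanes $(H_m)$ such that, for all $\varepsilon>0$, $R\ge3$ and all compact sets $K\subseteq RB^n$ of volume $\kappa_n$,
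\[
d_{\mathcal H}(S_{H_m}\dots S_{H_1}K,B^n)\le\varepsilon\qquad\text{whenever}\qquad m\ge Cn\frac{\log\log R}{\log n}+C(n,\varepsilon).
\]
\end{theorem}

We make no attempt to estimate $C(n,\varepsilon)$.

The formula in Theorem \ref{main} has the following origin. After $n$ orthogonal symmetrizations a compact set is a union of centered boxes, which may have about $(\log R)^{n-1}$ essentially different shapes. One symmetrization acts on such a shape like a pivot step with $n$ possible outcomes, and counting outcomes gives the lower bound. Conversely, symmetrizing along a random orthonormal basis, a device taken from \cite{KM,K}, approximately \textit{sorts} the logarithms of the sides of all the boxes at once. A bounded number of sorts and rescalings then replaces these logarithms by their mean, up to a relative error $n^{-c}$. An inequality derived from Crofton's chord formula removes the loss caused by the number of boxes.

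The paper is organized as follows. Section 2 fixes the notation and collects some tools. Section 3 develops the sorting mechanism. In Section 4 we prove the upper bound and Theorem \ref{univ}. Section 5 contains the examples giving the lower bound.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants which may change from line to line. Let $\C^n$ be the family of non-empty compact subsets of $\R^n$, and put $D^n=\sqrt n\,B^n$. Then $2^n\le\lambda_n(D^n)\le5^n$, and consequently $\kappa_dn^{d/2}\le e^{2n}$ for $d\le n$. The orthogonal projection onto a subspace $F$ is $P_F$. We let $W_j$ be the span of the last $j$ coordinate vectors, and write $P_j$ and $P_j^\perp$ for the projections onto $W_j$ and $W_j^\perp$. Ellipsoids are centered at the origin, and random orthogonal matrices are Haar distributed.

For $\beta\in\R^n$ we denote by $\bar\beta$ the mean of its coordinates, by $\beta^\uparrow$ its nondecreasing rearrangement, and we put $\osc\beta=\max_k\beta_k-\min_k\beta_k$. A number which is added to, compared with or used as a vector stands for the constant vector. Recall that $\|\alpha^\uparrow-\beta^\uparrow\|_1\le\|\alpha-\beta\|_1$ and that
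\begin{equation}\label{count}
\#\{\xi\in\mathbb Z^n:\xi\ge0,\ \|\xi\|_1\le s\}\le\big(e(1+s/n)\big)^n\le e^{n+s}.
\end{equation}
Without the condition $\xi\ge0$ the bound is multiplied by $2^n$.

\paragraph{Steiner Symmetrization} For a unit vector $u$ and $K\in\C^n$, the set $S_uK=S_{u^\perp}K$ is obtained by replacing each non-empty section of $K$ by a line parallel to $u$ with the closed segment of the same measure centered on $u^\perp$. The map $S_u$ preserves compactness, volume, inclusions, convexity and the class of ellipsoids. It commutes with dilations and sends $x+rB^n$ to $P_{u^\perp}x+rB^n$. Moreover
\begin{equation}\label{proj}
P_FS_uK=P_FK\quad\text{if }u\perp F,\qquad P_FS_uK\subseteq S_uP_FK\quad\text{if }u\in F.
\end{equation}

For $U\in O(n)$ put $\Sigma_U^k=S_{e_k}\dots S_{e_1}U^T$ and $\Sigma_U=\Sigma_U^n$. The set $\Sigma_UK$ is \textit{solid}: together with a point $x$ it contains the box $\prod_k[-|x_k|,|x_k|]$. Indeed, after $S_{e_k}$ the slices $\{x_k=t\}$ are even in $t$ and shrink as $|t|$ grows, and the later steps act monotonically on each slice.

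\begin{definition}
An \textit{extended process of length $m$} is a composition of $m$ Steiner symmetrizations and any number of linear maps of determinant $\pm1$.
\end{definition}

\begin{lemma}\label{linear}
Let $\Phi$ be an extended process of length $m$ and $E$ an ellipsoid of volume $\lambda_n(rB^n)$. There are $m+n-1$ Steiner symmetrizations which send into $rB^n$ every $K\in\C^n$ with $\Phi K\subseteq E$.
\end{lemma}
\begin{proof}
Given $A\in GL(n)$ and $u$, let $v=A^{-1}u/|A^{-1}u|$. Define $A'$ by $A'v=Av$ and $A'=P_{u^\perp}A$ on $v^\perp$. Then $|\det A'|=|\det A|$, and comparing chords gives $S_uA=A'S_v$. Hence $\Phi=AS_{v_m}\dots S_{v_1}$ with $|\det A|=1$.

It remains to turn $A^{-1}E$ into $rB^n$ in $n-1$ steps, which is well known (see \cite[Lemma 2.6]{KM}). Symmetrize along a direction $u$ in which the ellipsoid has radius $r$. This makes $u$ an axis, and one continues by induction in $u^\perp$.
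\end{proof}

\begin{lemma}\label{union}
If $K,K_1,\dots,K_M\in\C^n$ and $K\subseteq\bigcup_\nu K_\nu$, then $\Sigma_UK\subseteq\bigcup_\nu2^\nu\Sigma_UK_\nu$.
\end{lemma}
\begin{proof}
If a line meets $K$ in measure $\ell$, it meets some $K_\nu$ in measure at least $2^{-\nu}\ell$. So $S_{e_k}K$ is covered by the sets $S_{e_k}K_\nu$ stretched by $2^\nu$ in the direction $e_k$. These stretchings commute with every $S_{e_i}$, and we can iterate.
\end{proof}

\paragraph{Boxes} For $\beta\in\R^n$ let $Q_\beta=\prod_k[-e^{\beta_k},e^{\beta_k}]$. We measure how far a point lies outside $Q_\beta$ by its \textit{excess}
\[
\exc(x,\beta)=\sum_{k=1}^n\log_+\big(|x_k|e^{-\beta_k}\big).
\]
Clearly
\begin{equation}\label{replace}
\exc(x,\beta')\le\exc(x,\beta)+\|(\beta-\beta')_+\|_1.
\end{equation}
Let $X(H)=\{x:\exc(x,0)\le H\}$. The next lemma is the usual passage from covering numbers to diameters of random sections; compare \cite{LPT}.

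\begin{lemma}\label{sections}
Let $H\ge n$. Then $X(H)$ is covered by at most $e^{6H}$ translates of $D^n$. With probability at least $1-e^{-H}$ a random $U$ satisfies
\[
|P_j^\perp y|\le\sqrt n\,e^{17H/j}\qquad\text{for all }1\le j\le n,\ k\ge n-j,\ y\in\Sigma_U^kX(H).
\]
\end{lemma}
\begin{proof}
The set $X(H)$ is covered by the boxes $Q_\xi$ with $\xi\ge0$ integral and $\|\xi\|_1\le2H$. There are at most $e^{3H}$ of them, and each is covered by $\prod_k\lceil e^{\xi_k}\rceil\le e^{3H}$ translates of $[-1,1]^n\subseteq D^n$.

For $\theta$ uniform on $\mathbb S^{n-1}$, the probability that $|P_j\theta|\le\delta$ is at most $\delta^j\kappa_j\kappa_{n-j}/\kappa_n\le2^{n/2}\delta^j$. Hence, outside an event of probability $n2^{n/2}e^{12H}e^{-15H}\le e^{-H}$, we have $|P_jU^Tz|\ge e^{-15H/j}|z|$ for all $j$ and all differences $z$ of two centers of the covering.

If two points of $U^TX(H)$ have the same image under $P_j$, the corresponding $z$ satisfies $|P_jU^Tz|\le2\sqrt n$. So every section of $U^TX(H)$ parallel to $W_j^\perp$ lies in a ball of radius $4\sqrt n\,e^{15H/j}$. The first $n-j$ symmetrizations center these balls on $W_j$, and by \eqref{proj} the others do not change the projection onto $W_j^\perp$.
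\end{proof}

We also use two classical results; see \cite{GM} and \cite[Lemma 9.4.3]{BZ} respectively.

\begin{theorem}[Gromov and Milman]\label{GM}
If $f:SO(n)\to\R$ is $\ell$-Lipschitz for the Riemannian distance induced by the Hilbert--Schmidt norm, then $\mathbb P(f-\E f\ge t)\le Ce^{-cnt^2/\ell^2}$ for $t>0$.
\end{theorem}

\begin{theorem}\label{sphericity}
If $K\in\C^n$ and $\lambda_n(K)<\lambda_n(rB^n)$, finitely many Steiner symmetrizations send $K$ into $rB^n$.
\end{theorem}

\section{Sorting Symmetrization Processes}

Throughout this section $\A$ is a finite set with \textit{weights} $\omega_\sigma$, $\sigma\in\A$, satisfying
\begin{equation}\label{weights}
\omega_\sigma\ge n,\qquad\sum_{\sigma\in\A}e^{-\omega_\sigma}\le1.
\end{equation}

\begin{definition}
For vectors $\beta^\sigma\in\R^n$ and $a>0$ we write $K\prec_a(\beta^\sigma)$ if for every $x\in K$ there is $\sigma\in\A$ with $\exc(x,\beta^\sigma)\le a\omega_\sigma$.
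\end{definition}

Let $u_1,\dots,u_n$ be the columns of $U\in O(n)$, let $\Lambda=\diag(e^{-\beta_k})$, and let $d_k$ be the distance of $\Lambda u_k$ from the span of $\Lambda u_1,\dots,\Lambda u_{k-1}$. Define
\[
L_U\beta=(-\log d_1,\dots,-\log d_n).
\]
The map $L_U$ preserves the sum of the coordinates, since $\prod_kd_k=\det\Lambda$. It preserves the coordinatewise order, commutes with the addition of constants and fixes $0$. In particular the coordinates of $L_U\beta$ lie between the smallest and the largest coordinate of $\beta$. As in Crandall and Tartar \cite{CT}, preservation of order and sum gives
\begin{equation}\label{contract}
\|L_U(\beta+\xi)-L_U\beta\|_1=\|\xi\|_1\qquad\text{for }\xi\ge0.
\end{equation}

The symmetral of a union can be much larger than the union of the symmetrals. The following lemma controls the difference.

\begin{lemma}\label{transport}
If $K\prec_a(\beta^\sigma)$, then $\Sigma_UK\prec_{2a+8}(L_U\beta^\sigma)$ for every $U\in O(n)$.
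\end{lemma}
\begin{proof}
We first show that, if $K$ is covered by finitely many boxes $Q_\beta$, then
\begin{equation}\label{select}
1\le e^{\pi n}\sum_\beta e^{-\exc(y,L_U\beta)}\qquad\text{for every }y\in\Sigma_UK.
\end{equation}
By Gram--Schmidt, $|\Lambda Ut|^2=\sum_kd_k^2(t_k-\mu_k)^2$, where $\mu_k$ is a linear function of $t_{k+1},\dots,t_n$. Put $\varphi_{\beta,k}(t)=\exp(-\pi d_k^2(t_k-\mu_k)^2)$. As a function of $t_k$ it has maximum $1$ and integral $e^{(L_U\beta)_k}$. We claim that, whenever $(y_1,\dots,y_k,t_{k+1},\dots,t_n)\in\Sigma^k_UK$,
\[
1\le e^{\pi n}\sum_\beta\prod_{i\le k}\min\Big\{1,\frac{e^{(L_U\beta)_i}}{|y_i|}\Big\}\prod_{i>k}\varphi_{\beta,i}(t).
\]
For $k=0$ this holds because $|\Lambda x|^2\le n$ on $Q_\beta$. For $k\ge1$, the values $t_k$ with $(y_1,\dots,y_{k-1},t_k,\dots,t_n)\in\Sigma_U^{k-1}K$ form a non-empty set of measure at least $2|y_k|$. We average the previous inequality over this set, or evaluate it at one point if $y_k=0$. This proves the claim, and $k=n$ is \eqref{select}.

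Now $K$ is covered by the boxes $Q_{\beta^\sigma+\xi}$ with $\xi\ge0$ integral and $\|\xi\|_1\le(a+1)\omega_\sigma$. For each $\sigma$ there are at most $e^{(a+2)\omega_\sigma}$ such $\xi$. By \eqref{replace}, \eqref{contract} and \eqref{select},
\[
1\le\sum_\sigma\exp\big((2a+7)\omega_\sigma-\exc(y,L_U\beta^\sigma)\big),
\]
and the conclusion follows from \eqref{weights}.
\end{proof}

Next we show that $L_U$ sorts when $U$ is chosen at random.

\begin{lemma}\label{sort}
Given vectors $(\beta^\sigma)$, there is $U\in O(n)$ such that for every $\sigma$
\begin{align}
\|L_U\beta^\sigma-(L_U\beta^\sigma)^\uparrow\|_1&\le C\omega_\sigma,\label{sort1}\\
\|(L_U\beta^\sigma-(\beta^\sigma)^\uparrow)_+\|_1&\le C\omega_\sigma+n\log(2+\osc\beta^\sigma).\label{sort2}
\end{align}
\end{lemma}
\begin{proof}
Fix $\beta=\beta^\sigma$ and let $U$ be random. Let $\Pi_k$ be the projection onto the orthogonal complement of $\Lambda u_1,\dots,\Lambda u_{k-1}$. Put $h_k=\|\Pi_k\Lambda\|_{HS}$ and $m_k=\log(\sqrt n/h_k)$. The vector $m$ is nondecreasing.

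Given $u_1,\dots,u_{k-1}$, the vector $u_k$ is uniform on the sphere of their orthogonal complement, which has dimension $p=n-k+1$. The map $\Pi_k\Lambda$ vanishes on $u_1,\dots,u_{k-1}$, and $d_k=|\Pi_k\Lambda u_k|$. Put $Z_k=\sqrt p\,d_k/h_k$. Then $Z_k^2$ is conditionally a convex combination of the variables $p\theta_i^2$, with $\theta$ uniform on $\mathbb S^{p-1}$. By Jensen's inequality the conditional expectations satisfy $\E Z_k^{1/2}\le1$ and $\E Z_k^{-1/2}\le\E(p\theta_1^2)^{-1/4}\le C$. Therefore
\[
\E\exp\Big(\frac12\sum_k|\log Z_k|\Big)\le C^n.
\]
Also $\|L_U\beta-m\|_1\le\sum_k|\log Z_k|+\frac12\log(n^n/n!)$. By Markov's inequality,
\begin{equation}\label{monotone}
\|L_U\beta-m\|_1\le C\omega_\sigma
\end{equation}
outside an event of probability $e^{-2\omega_\sigma}$. By \eqref{weights}, some $U$ satisfies \eqref{monotone} for all $\sigma$. Since $m=m^\uparrow$, this gives \eqref{sort1}.

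The diagonal entries of $\Pi_k$ lie in $[0,1]$ and add up to $n-k+1$, so $h_k^2\ge\sum_{i\ge k}e^{-2\beta_i^\uparrow}$. Let $\Gamma=2+\osc\beta$ and $r=\lceil n/\Gamma\rceil$. For $k\le n-r+1$ we obtain $m_k\le\beta^\uparrow_{k+r-1}+\frac12\log\Gamma$, and the differences $\beta^\uparrow_{k+r-1}-\beta^\uparrow_k$ add up to at most $(r-1)\Gamma\le n$. For each of the last $r-1$ indices we have $(L_U\beta)_k-\beta_k^\uparrow\le\Gamma$. Together with \eqref{monotone} this gives \eqref{sort2}.
\end{proof}

For small oscillation there is a substitute for \eqref{sort2} without the logarithm.

\begin{lemma}\label{conc}
If $n$ exceeds an absolute constant and $\osc\gamma\le\frac1{10}\log n$, there is $U\in O(n)$ such that $\|L_U\gamma'-L_U\gamma\|_1\le2n$ for every rearrangement $\gamma'$ of $\gamma$.
\end{lemma}
\begin{proof}
Let $\Lambda=\diag(e^{-\gamma'_k})$. Along a smooth curve in $SO(n)$ write $\Lambda U=OG$, with $O$ orthogonal and $G$ upper triangular with diagonal $(d_k)$. Then
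\[
O^T\Lambda\dot UU^T\Lambda^{-1}O=O^T\dot O+\dot GG^{-1}.
\]
Since $O^T\dot O$ is skew-symmetric, the diagonal of this matrix is $(\dot d_k/d_k)$. Its Euclidean norm is thus at most $e^{\osc\gamma}\|\dot U\|_{HS}$. So $U\mapsto\zeta\cdot L_U\gamma'$ is $n^{3/5}$-Lipschitz for each $\zeta\in\{-1,1\}^n$.

The vector $g=\E L_U\gamma'$ does not depend on $\gamma'$, because rearranging $\gamma$ amounts to permuting the rows of $U$, and changing the sign of a column does not affect $L_U$. By Theorem \ref{GM}, the probability that $\|L_U\gamma'-g\|_1>n$ for some $\gamma'$ is at most $2^nn!\,Ce^{-cn^{9/5}}<1$.
\end{proof}

In two coordinates there is a sorting device which needs neither randomness nor coverings. Borrowing a term from sorting networks, we call \textit{comparator} on $(i,k)$ the extended process which rotates the plane of $e_i,e_k$ by $\pi/4$ and then applies $S_{e_i}$ and $S_{e_k}$.

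\begin{lemma}\label{comparator}
If $y$ lies in the image of $K$ under the comparator on $(i,k)$, there is $x\in K$ which agrees with $y$ in the other coordinates and satisfies
\[
|y_i|\le3\min\{|x_i|,|x_k|\},\qquad|y_k|\le3\max\{|x_i|,|x_k|\}.
\]
\end{lemma}
\begin{proof}
We may assume $n=2$. Consider the lines in the diagonal direction which is rotated to $e_i$. The signed distances from the origin of those meeting $K$ in measure at least $2|y_i|$ form a non-empty compact set of measure at least $2|y_k|$. So one such line has distance at least $|y_k|$ from the origin. On this line the points with $\min\{|x_i|,|x_k|\}<|y_i|/3$ have measure at most $4\sqrt2\,|y_i|/3$, and there are none if $y_i=0$. Since $4\sqrt2/3<2$, the line contains a point $x\in K$ as required.
\end{proof}

Say that an extended process $\Phi$ \textit{realizes} a map $f:\R^n\to\R^n$ with error $\eta$ if, for every $K$ and $y\in\Phi K$, there is $x\in K$ with $\exc(y,f(\beta))\le\exc(x,\beta)+\eta$ for all $\beta$. Errors add under composition. Permutations of the coordinates, and translations by vectors with sum zero, are realized without error by linear maps. The map $(\beta_i,\beta_k)\mapsto(\min\{\beta_i,\beta_k\},\max\{\beta_i,\beta_k\})$ preserves order and sum, so by Lemma \ref{comparator} a comparator realizes it with error $2\log3<3$. We use this to remove the extremely thin sides of the boxes.

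\begin{lemma}\label{thin}
Let $h\ge6T>0$. An extended process of length $2(n-1)$ realizes with error $3n$ a map $f$ with the following property. If $\beta$ is nondecreasing, $\beta\le T$ and $\bar\beta\ge-T$, then $f(\beta)\in[T-h,T]^n$ and $\overline{f(\beta)}\le\bar\beta+12T^2/h$.
\end{lemma}
\begin{proof}
Put $p_0=n+1$. For $J=1,\dots,n$ choose $p_J\in\{1,\dots,n\}$ at maximal distance $r_J\ge1$ from $\{p_0,\dots,p_{J-1}\}$. The numbers $r_J$ do not increase, and $n\le J(2r_J+1)\le3Jr_J$. Hence $p_0,\dots,p_J$ have mutual distances at least $n/(3J)$.

Move the $J$-th coordinate to position $p_J$ and work with the variables $b_{p_J}=T-\beta_J$. Thus $b\ge0$, $\|b\|_1\le2nT$ and $b_{p_J}\le2nT/J$. Set $c_1=b_1$ and, for $p=2,\dots,n$, replace the pair $(c_{p-1},b_p)$ by
\[
o_p=\min\{c_{p-1},b_p+h\},\qquad c_p=\max\{c_{p-1}-h,b_p\}.
\]
This is a comparator preceded by the translation $(-h/2,h/2)$ and followed by the opposite one. The final vector $(o_2,\dots,o_n,c_n)$ is nonnegative and has sum $\|b\|_1$. Moreover $c_p=\max_{q\le p}(b_q-h(p-q))$. Since $h(n+1-p_J)\ge hn/(3J)\ge b_{p_J}$, we have $c_n\le h$.

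For $t>0$ let $I_t=\{p:b_p>t\}=\{p_1,\dots,p_{J(t)}\}$. If $o_p>h+t$, then $p\in I_t$ and some $q\in I_t$ satisfies $0<p-q<b_q/h$. By the separation of $I_t$, each $q$ accounts for at most $3J(t)b_q/(hn)$ such $p$. Consequently
\[
\sum_p(o_p-h)_+\le\int_0^\infty\frac{3J(t)\|b\|_1}{hn}\,dt=\frac{3\|b\|_1^2}{hn}\le\frac{12nT^2}h.
\]
Finally replace each $o_p$ by $\min\{o_p,h\}$ and return to the variables $T-b$. This last step enlarges the box, so it causes no error.
\end{proof}

The averaging mechanism is the following: added to a long periodic staircase, a monotone vector acts, up to rearrangement, like its mean.

\begin{lemma}\label{stair}
Let $d\ge1$ be an integer with $d^3\le n$, let $s>0$ and $\gamma_k=s\cdot(k\bmod d^2)$. For every nondecreasing $\beta\in[-sd,sd]^n$ there is a rearrangement $\gamma'$ of $\gamma$ with
\[
\|\beta+\gamma-\bar\beta-\gamma'\|_1\le26ns.
\]
\end{lemma}
\begin{proof}
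Let $q=d^2$ and $p=\lfloor n/q\rfloor$, and split the first $pq$ indices into $p$ consecutive groups of length $q$. Let $z\in\mathbb Z^n$ be equal to $a_l=\lfloor(\beta_{lq}-\bar\beta)/s\rfloor\in[-2d,2d]$ on the $l$-th group, and zero elsewhere. By monotonicity, $\|\beta-\bar\beta-sz\|_1\le ns+4sdq\le5ns$. In particular $q|\sum_la_l|\le5n$.

On the first $pq$ indices we must match the lists $(a_l+i)$ and $(i)$, where $1\le l\le p$ and $0\le i<q$. The $\ell_1$ distance between the sorted lists equals the one between their counting functions, namely
\[
\sum_{t\in\mathbb Z}\Big|\sum_l\big(\psi(t-a_l)-\psi(t)\big)\Big|,\qquad\psi(t)=\min\{q,(t+1)_+\}.
\]
At most $8d$ integers $t$ are at distance less than $2d$ from the corners $-1$ and $q-1$ of $\psi$, and each contributes at most $2dp$. Every other $t$ contributes $|\sum_la_l|$ if it lies between the corners, and $0$ otherwise. The total is at most $16n+5n$. So $\|sz+\gamma-\gamma'\|_1\le21ns$ for some $\gamma'$.
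\end{proof}

We can now prove that one short process turns all the boxes of a family into cubes. From here on $n_0$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{average}
Let $T\ge2$ be an integer and $\tau=\min\{T,\lfloor n^{1/6}\rfloor\}$. Suppose that $\beta^\sigma\le T$, $\bar\beta^\sigma\ge-T$ and $\omega_\sigma\ge nT/\tau$ for all $\sigma\in\A$. Assume also that either
\[
\text{(a) }\ \omega_\sigma\ge n\log T\text{ for all }\sigma,\qquad\text{or}\qquad\text{(b) }\ n\ge n_0\text{ and }60T^4\le\log n.
\]
Then there is an extended process $\Phi$ of length at most $5n$ such that, for all $K\in\C^n$ and $\A'\subseteq\A$,
\[
K\prec_1(\beta^\sigma)_{\sigma\in\A'}\quad\Longrightarrow\quad\Phi K\prec_C(\bar\beta^\sigma)_{\sigma\in\A'}.
\]
\end{theorem}
\begin{proof}
We transform the set and the vectors together, keeping the relation $\prec_C$. No choice will depend on $K$ or $\A'$.

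First apply $\Sigma_U$ with $U$ from Lemma \ref{sort}. By Lemma \ref{transport}, \eqref{sort1} and \eqref{replace}, we may replace $\beta^\sigma$ with $(L_U\beta^\sigma)^\uparrow$. This vector is nondecreasing, is at most $T$ and has the same mean. Next apply Lemma \ref{thin} with $h=6T\tau$, and then sort once more in the same way. We arrive at nondecreasing vectors $\alpha^\sigma\in[-h,h]^n$ with $\bar\alpha^\sigma\le\bar\beta^\sigma+2T/\tau$.

Take $\gamma$ from Lemma \ref{stair} with $d=\tau^2$ and $s=6T/\tau$, and subtract its mean. Note that $\osc\gamma\le6T^4$. The map $\diag(e^{\gamma_k})$ changes $\alpha^\sigma$ into $\alpha^\sigma+\gamma$. Since $nT/\tau\le\omega_\sigma$, Lemma \ref{stair} and \eqref{replace} allow us to replace this vector with $\bar\beta^\sigma+\gamma^\sigma$, where $\gamma^\sigma$ is a rearrangement of $\gamma$.

There are $U\in O(n)$ and a vector $g$ with sum zero such that $\|(L_U\gamma^\sigma-g)_+\|_1\le C\omega_\sigma$ for all $\sigma$. In case (a) this is \eqref{sort2} with $g=\gamma^\uparrow$, and in case (b) it is Lemma \ref{conc} with $g=L_U\gamma$. After $\Sigma_U$ we may therefore use the vectors $\bar\beta^\sigma+g$. We conclude by applying $\diag(e^{-g_k})$.
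\end{proof}

\section{Fast Symmetrization Processes}

Let $\C^n(T)$ be the family of the sets $K\in\C^n$ with $K\subseteq e^TD^n$ and $\lambda_n(K)\le\lambda_n(D^n)$. It is invariant under Steiner symmetrizations. Suppose that $T$ is an integer and $K\in\C^n(T)$ is solid. For $x\in K$ put
\[
\alpha_k(x)=\min\{T,\lceil\log|x_k|\rceil\}\in\mathbb Z\cup\{-\infty\}.
\]
Since $\prod_k2|x_k|\le5^n$ and $\log_+t\le t^2/2$, we have
\begin{equation}\label{types}
\bar\alpha(x)\le2,\qquad\exc(x,\beta)\le\exc(x,T)\le n/2\quad\text{for every }\beta\ge\alpha(x).
\end{equation}

\begin{lemma}\label{round}
Let $n\ge1$ and $T\ge2$. At most $Cn$ Steiner symmetrizations, depending only on $n$ and $T$, send $\C^n(T)$ into $\C^n(T')$, where
\[
T'=\min\big\{(1-1/n)T+Cn,\ C(Tn^{-1/7}+\log^2T)\big\}.
\]
\end{lemma}
\begin{proof}
After $n$ steps $K$ is solid. Every $x\in K$ then has $\min_k|x_k|\le5/2$. After the comparators on $(1,2),\dots,(1,n)$, every point has $|y_1|\le3^n$ and $|y_k|\le3^n\sqrt n\,e^T$ for $k>1$. Lemma \ref{linear}, applied to the ellipsoid circumscribed to this box, gives the first bound.

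For the second bound we start again from a solid $K$ and assume that $T$ is an integer. Let $\tau$ be as in Theorem \ref{average} and $A=T/\tau+\log T$. Consider all integer vectors $\beta\le T$ with $\bar\beta\ge0$, each with weight $2nA$. Condition \eqref{weights} follows from \eqref{count}. Let $\Phi$ be given by Theorem \ref{average}(a).

If $\bar\alpha(x)<0$, we can raise the coordinates of $\alpha(x)$, keeping them integral and at most $T$, until the mean is $0$. So \eqref{types} shows that $K\prec_1(\beta)_{\bar\beta\le2}$, while for $e^TD^n$ the single vector $\beta=T$ suffices. With $H=CnA$ and the ellipsoid $E=\Phi(e^TD^n)$ we get
\[
\Phi K\subseteq X(H)\cap E,\qquad E\subseteq e^TX(H).
\]

Put $j_i=\lceil2^{-i}n\rceil$ and let $I$ be the first index with $j_I\le nA/T$. It exists because $nA/T\ge n/\tau\ge1$, and $2^I\le4\tau$. Take $U$ as in Lemma \ref{sections}. Then $\Sigma_U^{n-j_I}\Phi K$ is contained in a product of $I+1$ ellipsoids $E_i$ lying in orthogonal subspaces. Here $E_0=P_{j_I}U^TE$, and for $1\le i\le I$ the set $E_i$ is the ball of radius $\sqrt n\,e^{17H/j_i}$ in $W_{j_{i-1}}\cap W_{j_i}^\perp$, a space of dimension at most $j_i$.

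Each $E_i$ has volume at most $e^{CH}$ in its own dimension $n_i$. For the balls this follows from $\kappa_dn^{d/2}\le e^{2n}$. For $E_0$ we also use that $E$ is covered by $e^{6H}$ translates of $e^TD^n$ and that $j_IT\le nA$. The product lies in the ellipsoid $\{\sum_i(n_i/n)\|x^{(i)}\|_{E_i}^2\le1\}$, whose volume is
\[
\lambda_n(D^n)\prod_i\frac{\lambda_{n_i}(E_i)}{\lambda_{n_i}(D^{n_i})}\le\lambda_n(D^n)\,e^{CH(I+1)}.
\]
By Lemma \ref{linear} we can take $T'=CA\log(2+\tau)\le C(Tn^{-1/7}+\log^2T)$.
\end{proof}

\begin{corollary}\label{crude}
Let $T\ge2$. The following hold with directions depending only on $n$ and $T$.
\begin{enumerate}
\item[(i)] At most $Cn\log T$ Steiner symmetrizations send every set of $\C^n(T)$ into $C_1D^n$, where $C_1\ge1$ is an absolute constant.
\item[(ii)] For $n\ge2$, at most $Cn(1+\log T/\log n)$ Steiner symmetrizations send $\C^n(T)$ into $\C^n(T_n)$, where $T_n\ge2$ is an integer with $T_n\le C(\log\log(10n))^2$.
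\end{enumerate}
\end{corollary}
\begin{proof}
If $n$ exceeds a suitable absolute constant $n_1$, Lemma \ref{round} gives $T'\le\max\{Tn^{-1/8},C\log^2T\}$. Using its first bound for $n\le n_1$, we see that in every dimension $T'\le(1-c)T$ as long as $T\ge C$. This proves (i), and also (ii) for $n\le n_1$.

For $n>n_1$ each application divides $T$ by $n^{1/8}$ as long as $T\ge n$. Once $T\le n$, eight more applications give $T\le C\log^2n$, and a further one gives $T\le C(\log\log n)^2$.
\end{proof}

The term $\log^2T$ in Lemma \ref{round} is caused by the number of boxes, which is about $T^n$. To remove it we show that, after $n$ more symmetrizations, few boxes of large volume remain. For $\beta\in\R^n$ put $V(\beta)=\sum_{k<n}(\beta_k-\beta_{k+1})_+$.

\begin{lemma}\label{crofton}
Let $K\in\C^n$ with $\lambda_n(K)\le5^n$. There is $U\in O(n)$ such that every $y\in\Sigma_UK$ with nonzero coordinates satisfies
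\[
V(\log|y_1|,\dots,\log|y_n|)\le Cn-8\sum_k\log|y_k|.
\]
\end{lemma}
\begin{proof}
Let $w(s,t)=\max\{1,|s/t|\}^{1/4}$. We first prove that, for $M\in\C^2$ and a random rotation $O$ of the plane,
\begin{equation}\label{planar}
\E\int_{\Sigma_OM}w\le C\lambda_2(M).
\end{equation}
Let $a^2=\lambda_2(M)$, let $\ell(t)$ be the measure of the section of $O^TM$ at height $t$, and put $\Xi=\int\ell^3$. As in Crofton's chord formula, parametrize two points $x,x'$ by the direction $\vartheta\in[0,\pi)$ and the height $t$ of the line through them, and by their positions $s,s'$ on it. Then $dx\,dx'=|s-s'|\,ds\,ds'\,dt\,d\vartheta$. The double integral of $|s-s'|$ over a linear set of measure $\ell$ is at least $\ell^3/4$. Integrating over $M\times M$ we find $\E\,\Xi\le4a^4/\pi$.

If $(s,t)\in\Sigma_OM$, then $\ell\ge2|s|$ on a set of measure at least $2|t|$. Hence $|s|^3|t|\le\Xi$ and $|st|\le a^2$. In particular $w(s,t)>1$ implies $|t|\le a$, so that
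\[
\int_{\Sigma_OM}w\le a^2+\int_{|t|\le a}\int_{|s|\le(\Xi/|t|)^{1/3}}\Big|\frac st\Big|^{1/4}ds\,dt\le a^2+C\,\Xi^{5/12}a^{1/3}.
\]
Jensen's inequality gives \eqref{planar}.

Let $\mathcal P$ be the set of the odd, or of the even, indices $k<n$. We claim that for a random $U$
\begin{equation}\label{pairs}
\E\int_{\Sigma_UK}\prod_{k\in\mathcal P}w(z_k,z_{k+1})\,dz\le C^n\lambda_n(K).
\end{equation}
The law of $U$ does not change if we multiply it on the right by independent random rotations of the planes spanned by $e_k,e_{k+1}$, $k\in\mathcal P$. The rotation of such a plane commutes with $S_{e_i}$ for $i<k$, so it can be performed just before $S_{e_k}$. The factors of the integrand with index less than $k$ are constant on the slices parallel to this plane. By \eqref{planar} and Fubini's theorem, treating this pair and inserting its factor multiplies the expected integral by at most $C$. A symmetrization along an unpaired coordinate does not change the integral. This proves \eqref{pairs}.

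Choose $U$ for which both integrals are at most $C^n$. Being solid, $\Sigma_UK$ contains the set $\{z:|y_k|/2\le|z_k|\le|y_k|\text{ for all }k\}$, which has volume $\prod_k|y_k|$. Therefore $\prod_k|y_k|\prod_{k\in\mathcal P}w(y_k,y_{k+1})\le C^n$ for both choices of $\mathcal P$. Take logarithms and add.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We rescale so that $\lambda_n(K)=\lambda_n(D^n)$ and $K\subseteq RD^n$. The main task is to send $K$ into $CD^n$. For $n<n_0$ this is Corollary \ref{crude}(i), so let $n\ge n_0$. By Corollary \ref{crude}(ii) we may assume $K\in\C^n(T)$ with $T=T_n$, provided that we use only $Cn$ more steps. Since $n_0$ is large, $60T^4\le\log n$. After $n$ steps and an orthogonal map, $K$ is solid and satisfies the conclusion of Lemma \ref{crofton}.

\textit{Step 1: counting the boxes.} Let $\A$ be the set of the integer vectors with
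\[
\beta\le T,\qquad-T\le\bar\beta\le2,\qquad V(\beta)\le C_2n(3-\bar\beta).
\]
For a suitable constant $C_2$, every $x\in K$ has $\alpha(x)\le\beta$ for some $\beta\in\A$. Indeed, if $\bar\alpha(x)\ge-T$, we take $\beta=\alpha(x)$. Then Lemma \ref{crofton} applies, $\sum_k\log|x_k|\ge n(\bar\beta-1)$, and rounding and truncating increase $V$ by at most $n$. Otherwise we raise the coordinates until $\bar\beta=-T$, and then $V(\beta)\le\sum_k(T-\beta_k)=2nT$.

Put $\nu(\beta)=\lfloor3-\bar\beta\rfloor\ge1$. We claim that at most $(C\nu)^n$ elements of $\A$ have $\nu(\beta)=\nu$. Since $\sum_k(T-\beta_k)\le2nT$, some $k_0\le\lceil\sqrt n\rceil$ has $T-\beta_{k_0}\le2T\sqrt n\le n$. The number of choices for $k_0$ and $\beta_1,\dots,\beta_{k_0}$ is at most $n(2nT+1)^{\lceil\sqrt n\rceil}\le e^n$. The remaining increments satisfy
\[
\sum_{k\ge k_0}|\beta_{k+1}-\beta_k|\le2V(\beta)+\beta_n-\beta_{k_0}\le Cn\nu,
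\]
and the claim follows from \eqref{count}.

\textit{Step 2: averaging.} By the claim, the weights $\omega_\beta=C_3n\log(2\nu(\beta))$ satisfy \eqref{weights} if $C_3$ is large. By \eqref{types} we have $K\prec_1(\beta)_{\beta\in\A}$. Theorem \ref{average}(b), in which now $\tau=T$, gives
\[
\Phi K\subseteq\bigcup_{\nu=1}^{T+3}e^{3-\nu}X(H_\nu),\qquad H_\nu=Cn\log(2\nu).
\]
Since $\sum_\nu e^{-H_\nu}<1$, one $U$ satisfies Lemma \ref{sections} for all $H_\nu$. By Lemma \ref{union}, the solid set $L=\Sigma_U\Phi K$ is covered by the sets $e^{3-\nu/4}\Sigma_UX(H_\nu)$.

For $1\le j\le n$ we have $17H_\nu/j\le\nu/8+C(n/j)^2$. Hence $|P_j^\perp y|\le\sqrt n\,e^{C(n/j)^2}$ for $y\in L$. By \eqref{proj} and the covering in Lemma \ref{sections}, also
\[
\lambda_j(P_jL)\le\kappa_jn^{j/2}\sum_\nu e^{6H_\nu+j(3-\nu/4)}\le\kappa_j\big(\sqrt n\,e^{C(n/j)^2}\big)^j.
\]
Let $j_i=\lceil2^{-i}n\rceil$ for $0\le i\le I=\lceil\log_2n\rceil$, and $r_i=\sqrt n\exp(C4^i)$. We have shown that
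\begin{equation}\label{chain}
P_{j_i}^\perp L\subseteq r_iB^n,\qquad\lambda_{j_i}(P_{j_i}L)\le\kappa_{j_i}r_i^{j_i}.
\end{equation}

\textit{Step 3: the long directions.} For $i=I,I-1,\dots,0$ we symmetrize along directions of $W_{j_i}$ so that the projection of the set onto $W_{j_i}$ lies in $C_1r_iB^n$. For $i=I$ nothing has to be done, since $P_1L$ is a centered segment.

Suppose that stage $i+1$ is complete. All directions used so far in this step belong to $W_{j_{i+1}}$. By \eqref{proj}, the first relation of \eqref{chain} still holds for $i+1$, and the second still holds for $i$. So the projection onto $W_{j_i}$ lies in the ball of radius $(1+C_1)r_{i+1}$, and its volume is at most that of the ball of radius $r_i$. We apply Corollary \ref{crude}(i) in $W_{j_i}$, after rescaling, with $T=C4^i$. By \eqref{proj} this completes stage $i$ in at most $Cj_i(i+1)$ steps.

The total number of steps is at most $Cn\sum_i2^{-i}(i+1)\le Cn$, and the final set lies in $C_1r_0B^n=CD^n$. Lemma \ref{linear} eliminates the linear maps used along the way.

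\textit{Step 4: the inner ball.} Now $n\ge2$ is arbitrary and $K\subseteq CD^n$. After $n$ more steps $K$ is solid. If $v=\max_{x\in K}\prod_k|x_k|$, then
\[
2^n\le\lambda_n(K)\le v^{1/2}e^{C^2n}\int_{\R^n}e^{-|x|^2}\prod_k|x_k|^{-1/2}\,dx.
\]
So $v\ge c^n$, and $K$ contains a box of volume at least $\lambda_n(cD^n)$. The $3n$ symmetrizations provided by Theorem \ref{KM} for this box transform $K$ into a set lying between $cD^n$ and $CD^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We keep the normalization by $D^n$. First we construct, for each $l\ge1$, a finite process $\Psi_l$ which sends every set of $\C^n(T_n)$ into $(1+1/l)D^n$. Its first $n$ steps make $K$ solid. For $\delta<1$ let $K^\delta$ be the union of the closed cubes of the grid $\delta\mathbb Z^n$ which meet $K$. If such a cube does not touch a coordinate hyperplane, moving it by $\delta$ towards the origin in every coordinate puts it inside $K$. Hence $\lambda_n(K^\delta)\le\lambda_n(K)+C(n)\delta$, which is less than $\lambda_n((1+1/l)D^n)$ for small $\delta$. There are finitely many possible sets $K^\delta$. We apply Theorem \ref{sphericity} to the first, then to the image of the second, and so on. A set which has entered a centered ball never leaves it, so this defines $\Psi_l$.

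Let $\Phi_k$ be the process of Corollary \ref{crude}(ii) for $T=\exp(2^k)$. Let $l_k$ be the largest $l\le k$ for which $\Psi_l$ has length at most $2^k$; then $l_k\to\infty$. Our sequence performs $\Phi_1,\Psi_{l_1},\Phi_2,\Psi_{l_2},\dots$ in this order, omitting $\Psi_{l_k}$ when $l_k$ is not defined.

If $2^k\ge\log\log R$, then after the $k$-th pair all symmetrals of $K$ lie in $(1+1/l_k)D^n$. They have the same volume as $D^n$, so they are within Hausdorff distance $\varepsilon$ of it once $k\ge k(n,\varepsilon)$. The first $k$ pairs have total length at most $Cn2^k/\log n+C(n)$, and the smallest admissible $k$ gives the estimate. Every tail of the sequence contains all the pairs with large $k$, so by homogeneity the sequence is universal.
\end{proof}

\section{Counterexamples to faster convergence}

The linear term in Theorem \ref{main} is forced by a well-known convex example.

\begin{example}\label{pancake}
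Let $K$ be an ellipsoid with $n-1$ semiaxes equal to $R$ and one equal to $R^{1-n}$. Given at most $n-2$ directions, some point of $K$ of norm $R$ is orthogonal to all of them, and this point belongs to all the symmetrals. Hence $N(n,R,\rho)\ge n-1$ for $R>\rho$.
\end{example}

The second term comes from a union of cross-polytopes of equal volume and different shapes.

\begin{theorem}\label{lower}
Let $n\ge2$, $\rho\ge2$ and $T=\log R\ge3$. There is a solid compact set $K\subseteq RB^n$ of volume $\kappa_n$ such that $S_{u_m}\dots S_{u_1}K\subseteq\rho B^n$ implies
\[
m\ge\frac{n-1}{\log n}\,\log\frac{T}{Cn\log(\rho T)}.
\]
\end{theorem}
\begin{proof}
Let $\A$ be the set of the $\alpha\in\mathbb Z^n$ with sum zero and $|\alpha_k|\le T/n$ for $k<n$. Its cardinality $M$ satisfies $(T/n)^{n-1}\le M\le(2T)^n$. The cross-polytopes $O_\alpha=\conv\{\pm e^{\alpha_k}e_k\}$ lie in $RB^n$ and have volume $2^n/n!\le\kappa_n$. Put
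\[
K=rB^n\cup\bigcup_{\alpha\in\A}\eta\,O_\alpha,\qquad\eta=M^{-1/n}\ge\frac1{2T},
\]
with $r\in[0,1]$ chosen so that $\lambda_n(K)=\kappa_n$.

Consider a basis $v_1,\dots,v_n$, a cross-polytope $O=\conv\{\pm a_kv_k\}$ and a unit vector $u=\sum_kw_kv_k$. Call \textit{pivot} an index $i$ which maximizes $|w_i|/a_i$. The radius of $O$ in the direction $u$ is $(\sum_k|w_k|/a_k)^{-1}\ge a_i/(n|w_i|)$. Put $v_i'=u/w_i$ and $v_k'=P_{u^\perp}v_k$ for $k\ne i$. This basis has the same determinant as the old one, and it depends on the numbers $a_k$ only through the pivot. Since $S_uO$ is convex and contains $P_{u^\perp}O$,
\[
S_uO\supseteq\conv\big(\{\pm(a_i/n)v_i'\}\cup\{\pm a_kv_k':k\ne i\}\big).
\]

Fix $u_1,\dots,u_m$. By induction, for each $\alpha\in\A$,
\[
S_{u_m}\dots S_{u_1}O_\alpha\supseteq\conv\{\pm\theta_ke^{\alpha_k}v_k\},\qquad0<\theta_k\le1,\quad\prod_k\theta_k=n^{-m},
\]
where the basis $(v_k)$ has determinant $1$ and depends only on the list of pivots. There are at most $n^m$ such bases.

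Suppose that the symmetral of $K$ lies in $\rho B^n$. We may assume $m\log n\le n\log T$, since otherwise there is nothing to prove. The numbers
\[
z_k=\log\frac{\rho}{\eta|v_k|}-\alpha_k
\]
satisfy $z_k\ge\log\theta_k$. Hadamard's inequality $\prod_k|v_k|\ge1$ gives $\sum_kz_k\le n\log(2\rho T)$. Therefore
\[
\|z\|_1\le n\log(2\rho T)+2m\log n\le Cn\log(\rho T).
\]
Two elements of $\A$ leading to the same basis are thus at $\ell_1$ distance at most $Cn\log(\rho T)$. They are determined by their first $n-1$ coordinates, so by \eqref{count} each basis serves at most $(C\log(\rho T))^{n-1}$ of them. We conclude that
\[
(T/n)^{n-1}\le M\le n^m\big(C\log(\rho T)\big)^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $T=\log R$. Choose $R_0(\rho)>\rho$ so large that $T\ge3$ and $C\log(\rho T)\le T^{1/4}$ for $R\ge R_0(\rho)$, with $C$ as in Theorem \ref{lower}. If $T<n^4$, then $1+\log T/\log n<5$ and Example \ref{pancake} gives the bound. If $T\ge n^4$, Theorem \ref{lower} gives
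\[
N(n,R,\rho)\ge\frac{(n-1)\log T}{2\log n}\ge\frac n5\Big(1+\frac{\log T}{\log n}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBGV} G. Bianchi, A. Burchard, P. Gronchi and A. Vol\v ci\v c, \textit{Convergence in shape of Steiner symmetrizations}, Indiana Univ. Math. J. 61 (2012), 1695--1710.
\bibitem{BGG} G. Bianchi, R. J. Gardner and P. Gronchi, \textit{Convergence of symmetrization processes}, Indiana Univ. Math. J. 71 (2022), 785--817.
\bibitem{BG} G. Bianchi and P. Gronchi, \textit{Steiner symmetrals and their distance from a ball}, Israel J. Math. 135 (2003), 181--192.
\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. D. Milman, \textit{Estimates related to Steiner symmetrizations}, Lecture Notes in Math. 1376, Springer, 1989, 264--273.
\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \textit{Geometric Inequalities}, Springer, 1988.
\bibitem{BF} A. Burchard and M. Fortier, \textit{Random polarizations}, Adv. Math. 234 (2013), 550--573.
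\bibitem{CD} D. Coupier and Yu. Davydov, \textit{Random symmetrizations of convex bodies}, Adv. in Appl. Probab. 46 (2014), 603--621.
\bibitem{CT} M. G. Crandall and L. Tartar, \textit{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.
\bibitem{FS} D. I. Florentin and A. Segal, \textit{Stability and rate of convergence of the Steiner symmetrization}, arXiv:1505.03550.
\bibitem{GM} M. Gromov and V. D. Milman, \textit{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.
\bibitem{H} H. Hadwiger, \textit{Einfache Herleitung der isoperimetrischen Ungleichung f\"ur abgeschlossene Punktmengen}, Math. Ann. 124 (1952), 158--160.
\bibitem{K} B. Klartag, \textit{Rate of convergence of geometric symmetrizations}, Geom. Funct. Anal. 14 (2004), 1322--1338.
\bibitem{KM} B. Klartag and V. D. Milman, \textit{Isomorphic Steiner symmetrization}, Invent. Math. 153 (2003), 463--485.
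\bibitem{LPT} A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, \textit{Diameters of sections and coverings of convex bodies}, J. Funct. Anal. 231 (2006), 438--457.
\bibitem{U1} J. Ulivelli, \textit{Convergence properties of symmetrization processes}, arXiv:2207.05416.
\bibitem{U2} J. Ulivelli, \textit{Iterated Steiner symmetrization of convex bodies always converges in shape}, arXiv:2611.21167.
\end{thebibliography}
\end{document}
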